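\documentclass{article}
\usepackage{times}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Ccal}{\mathcal{C}}

\title{An Elementary Analysis of the\\ Spectral Scan Statistic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the spectral scan statistic of Sharpnack, Rinaldo and Singh, which tests whether a noisy signal on a graph is constant or jumps across a sparse cut. Their main theorem controls the statistic in terms of the Laplacian spectrum, and its proof depends on the concentration inequality for suprema of Gaussian processes. We prove the theorem using only the Cauchy--Schwarz inequality, one-dimensional Gaussian integrals and Markov's inequality. The idea is to compare the statistic with a weighted sum of squares whose weights depend on the confidence level. The resulting bounds are slightly stronger than the original ones, and they remain valid for sub-Gaussian noise.
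\end{abstract}

\section{Introduction}

This article concerns the problem of detecting, from one noisy measurement per vertex, that a signal on a graph changes its value across a cut of small size. The generalized likelihood ratio test for this problem requires a search over cuts. \citet{SRS12} proposed a tractable relaxation, the spectral scan statistic (SSS), and their main theorem bounds it from above under the null hypothesis and from below under the alternative, on every connected graph.

The difficulty lies in the bound under the null, which they prove in three stages. The feasible set of the SSS is enclosed in an ellipsoid; the expected supremum of a Gaussian process over the ellipsoid is bounded by a result from \citet{Tal05}; and the expectation is converted to a tail bound by the concentration inequality of \citet{Bor75} and \citet{CIS76}. The second stage is known to reduce to Cauchy--Schwarz. The third is a substantial theorem, and the stated bound needs it with its sharp constant. We show that both can be dropped if the ellipsoid is chosen after the confidence level. The tail bound then follows directly, in three displayed lines.

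{\bf Contributions.} (1) We give a short proof of the main theorem of \citet{SRS12} that invokes no concentration inequality and no result on Gaussian processes. (2) Nothing is lost in the constants: $\log(2/\delta)$ improves to $\log(1/\delta)$, and each term $\min\{1,\rho/\lambda_i\}$ improves to $\rho/(\rho+\lambda_i)$. In this form both constants in the null bound are optimal. (3) One more line extends the proof to sub-Gaussian noise, with possibly dependent coordinates.

{\bf Related Work.}
The closest analysis is that of \citet{SRS13}, who relax the SSS further to a weighted $\chi^2$ statistic and apply the tail inequality of \citet{LM00}. Their weights do not depend on the confidence level, and Section~\ref{sec:methods} explains why such a comparison does not recover the theorem for the SSS. \citet{Vit96} derives the general Gaussian deviation inequality from an exponential moment bound, which in turn comes from the Wills functional of convex geometry.

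The devices we use are all known. Our bound on a regularized quadratic form is the simplest Gaussian case of the self-normalized inequalities of \citet{PKL04} and \citet{APS11}, and following it with Cauchy--Schwarz is standard in the study of linear bandits. Tuning a free parameter to obtain a threshold of the form $\sqrt{n}+\sqrt{2\log(1/\delta)}$ appears, for Euclidean norms, in \citet{Zhi24} and \citet{LPC25}. The passage to sub-Gaussian noise is the linearization argument of \citet{HKZ12}. What we add is a choice of weights for which these devices yield the theorem on the SSS at full strength. None of the cited results is assumed below.

\subsection{Problem Setup}

Let $G=(V,E)$ be a connected undirected graph with $n\ge2$ vertices and positive edge weights $W_{jk}$. The observation is
\[
y=\beta+\epsilon,\qquad \beta\in\RR^V,\quad \epsilon\sim N(0,\sigma^2I_n),\quad \sigma>0 .
\]
For $C\subset V$, write $\bar C=V\setminus C$, and let $|\partial C|$ be the total weight of the edges between $C$ and $\bar C$. Given $\rho>0$, the admissible clusters are
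\[
\Ccal=\left\{C:\ \emptyset\ne C\subsetneq V,\ \ \frac{n\,|\partial C|}{|C||\bar C|}\le\rho\right\}.
\]
Given also a separation $\eta>0$, the hypotheses are
\[
H_0:\ \beta=\mu\one
\qquad\text{and}\qquad
H_1:\ \beta=\mu\one+\gamma\one_C,\quad C\in\Ccal,\quad \|\beta-\bar\beta\|\ge\eta .
\]
Here $\mu,\gamma\in\RR$ and $C$ are unknown, and $\bar\beta=n^{-1}(\one^\top\beta)\one$.

{\bf Notation.} The combinatorial Laplacian $L$ is the symmetric matrix with $x^\top Lx=\sum_{\{j,k\}\in E}W_{jk}(x_j-x_k)^2$. Its eigenvalues are $0=\lambda_1<\lambda_2\le\dots\le\lambda_n$, with orthonormal eigenvectors $u_1=\one/\sqrt n,u_2,\dots,u_n$. We set
\[
w_i=\frac{\rho}{\rho+\lambda_i},\qquad d=\sum_{i>1}w_i,\qquad a_+=\max\{a,0\}.
\]

\section{Methods}\label{sec:methods}

The SSS is defined by
\[
\hat s=\sup_{x\in\Xcal}(x^\top y)^2,\qquad
\Xcal=\{x\in\RR^V:\ x^\top\one=0,\ \|x\|\le1,\ x^\top Lx\le\rho\}.
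\]
\citet{SRS12} write it with $y$ centered, which makes no difference because $x^\top\one=0$.

The rest of this section motivates the proof and is not used in it. The ellipsoid of the original argument gives
\[
\hat s\le2\sum_{i>1}\min\{1,\rho\lambda_i^{-1}\}\,(u_i^\top y)^2 ,
\]
and one might hope to finish with a $\chi^2$ tail bound. However, $\lambda_2\le\rho$ whenever $\Ccal$ is nonempty, so the right side is at least $2(u_2^\top y)^2$. Under $H_0$, the upper $\delta$-quantile of this term is $(4+o(1))\sigma^2\log(1/\delta)$ as $\delta\to0$, whereas the theorem requires $(2+o(1))\sigma^2\log(1/\delta)$. The enlargement is harmless for the mean but too costly in the far tail.

We therefore use the family of ellipsoids in $\one^\perp$ given by
\[
\|x\|^2+\frac1c\left(\|x\|^2+\frac{x^\top Lx}{\rho}\right)\le1+\frac2c,\qquad c>0 .
\]
Each of them contains $\Xcal$. Small $c$ gives the right bound for the mean, while as $c\to\infty$ the ellipsoid approaches the unit ball, which gives the right far tail. The value of $c$ will be chosen last.

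\section{Theoretical Analysis}

\begin{theorem}\label{thm:main}
Let $\delta\in(0,1)$. For every $\beta$ in $H_0$, with probability at least $1-\delta$,
\begin{equation}\label{eq:null}
\hat s\le\left(\sqrt{2\sigma^2d}+\sqrt{2\sigma^2\log\frac1\delta}\right)^2 .
\end{equation}
For every $\beta$ in $H_1$, with probability at least $1-\delta$,
\begin{equation}\label{eq:alt}
\hat s\ge\left(\eta-\sqrt{2\sigma^2\log\frac1\delta}\right)_+^2 .
\end{equation}
\end{theorem}

\begin{proof}
Put $t=\log(1/\delta)$. After dividing $y$, $\beta$ and $\eta$ by $\sigma$, we may assume $\sigma=1$.

\emph{Under $H_0$.} The variables $\xi_i=u_i^\top y$, $i>1$, are independent standard normals. For $c>0$, let
\[
q_i=\frac{cw_i}{1+cw_i}\in(0,1),\qquad Q=\sum_{i>1}q_i\xi_i^2 .
\]
Any $x\in\Xcal$ has the form $x=\sum_{i>1}z_iu_i$, where $\sum z_i^2\le1$ and $\sum z_i^2/w_i=\|x\|^2+x^\top Lx/\rho\le2$. Since $1/q_i=1+1/(cw_i)$, Cauchy--Schwarz gives
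\begin{equation}\label{eq:cs}
(x^\top y)^2=\Big(\sum_{i>1}z_i\xi_i\Big)^2\le\Big(\sum_{i>1}\frac{z_i^2}{q_i}\Big)\,Q\le\Big(1+\frac2c\Big)Q .
\end{equation}
Next, $\EE e^{q_i\xi_i^2/2}=(2\pi)^{-1/2}\int e^{-(1-q_i)r^2/2}\,dr=(1-q_i)^{-1/2}$, and hence
\begin{equation}\label{eq:mgf}
\EE e^{Q/2}=\prod_{i>1}(1-q_i)^{-1/2}=\prod_{i>1}(1+cw_i)^{1/2}\le e^{cd/2}.
\end{equation}
By Markov's inequality, $Q\le cd+2t$ with probability at least $1-e^{-t}$. On that event, \eqref{eq:cs} with $c=2\sqrt{t/d}$ yields
\[
\hat s\le\Big(1+\frac2c\Big)(cd+2t)=2d+4\sqrt{dt}+2t=\big(\sqrt{2d}+\sqrt{2t}\big)^2 .
\]

\emph{Under $H_1$.} The vector $v=\beta-\bar\beta=\gamma(\one_C-|C|\one/n)$ is orthogonal to $\one$, and
\[
v^\top Lv=\gamma^2|\partial C|\le\rho\gamma^2\,\frac{|C||\bar C|}{n}=\rho\|v\|^2 .
\]
So $x=v/\|v\|$ lies in $\Xcal$, and $\sqrt{\hat s}\ge x^\top y=\|v\|+Z\ge\eta+Z$, where $Z=x^\top\epsilon$ is standard normal. With $b=\sqrt{2t}$, Markov's inequality gives $\PP(Z<-b)\le e^{-b^2}\EE e^{-bZ}=e^{-t}$. Since also $\sqrt{\hat s}\ge0$, this proves \eqref{eq:alt}.
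\end{proof}

Because $w_i\le\min\{1,\rho\lambda_i^{-1}\}$ and $\log(1/\delta)\le\log(2/\delta)$, the original bounds follow at once.

\begin{corollary}[Main theorem of \citealp{SRS12}]\label{cor:srs}
Each of the following holds with probability at least $1-\delta$:
\begin{align*}
\text{under }H_0,\qquad
\hat s&\le\left(\sqrt{2\sigma^2\sum_{i>1}\min\{1,\rho\lambda_i^{-1}\}}+\sqrt{2\sigma^2\log\frac2\delta}\right)^2;\\
\text{under }H_1,\qquad
\hat s&\ge\left(\eta-\sqrt{2\sigma^2\log\frac2\delta}\right)_+^2 .
\end{align*}
\end{corollary}

\begin{remark}
The second bound is printed in \citet{SRS12} without the positive part. The two versions agree when $\eta\ge\sqrt{2\sigma^2\log(2/\delta)}$, which is the range covered by the original proof. The positive part cannot be omitted in general. Otherwise, for fixed $G$, $\beta$ and $\eta$, the right side would tend to infinity as $\delta\to0$, and the probability that the finite random variable $\hat s$ exceeds it would tend to $0$ rather than $1$.
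\end{remark}

The detection guarantee of \citet{SRS12} follows as well, with explicit error probabilities.

\begin{corollary}\label{cor:test}
If $\eta/\sigma\ge4\sqrt{2d}$, then both error probabilities of the test that rejects $H_0$ when $\hat s>\eta^2/4$ are at most $\exp(-\eta^2/(32\sigma^2))$. In particular, along any sequence of problems with $\Ccal\ne\emptyset$ and $\eta/(\sigma\sqrt d)\to\infty$, both tend to zero uniformly over the hypotheses.
\end{corollary}

\begin{proof}
Take $\delta=\exp(-\eta^2/(32\sigma^2))$, so that $\sqrt{2\sigma^2\log(1/\delta)}=\eta/4$. Then \eqref{eq:null} gives $\sqrt{\hat s}\le\eta/2$, and \eqref{eq:alt} gives $\sqrt{\hat s}\ge3\eta/4$. If $\Ccal\ne\emptyset$, the proof of Theorem~\ref{thm:main} exhibits a unit vector in $\Xcal$, so $\lambda_2\le\rho$ and $d\ge1/2$. Thus $\eta/(\sigma\sqrt d)\to\infty$ forces $\eta/\sigma\to\infty$.
\end{proof}

The law of the noise entered the proof only through two exponential moments, so normality can be relaxed.

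\begin{proposition}\label{prop:subg}
Theorem~\ref{thm:main} holds for any noise vector satisfying $\EE e^{a^\top\epsilon}\le e^{\sigma^2\|a\|^2/2}$ for all $a\in\RR^V$.
\end{proposition}

The proof is given in the appendix.

\section{Specific Graph Models}

One example suffices to show that the elementary argument gives the best constants. Let $G$ be the complete graph with unit weights, and let $\rho=n$, so that every cut is admissible. Then $\lambda_i=n$ for all $i>1$, and $d=(n-1)/2$. The set $\Xcal$ is the unit ball of $\one^\perp$, so $\hat s/\sigma^2\sim\chi^2_{n-1}$ under $H_0$. The bound \eqref{eq:null} becomes the familiar inequality
\[
\PP\left\{\chi^2_{n-1}>\Big(\sqrt{n-1}+\sqrt{2\log(1/\delta)}\Big)^2\right\}\le\delta .
\]
Suppose that \eqref{eq:null} held for all graphs and all $\delta$ with constants $A$ and $B$ in place of the first and second factors $2$. Fixing $\delta$ and letting $n\to\infty$, the law of large numbers would force $A\ge2$. Fixing $n=2$ and letting $\delta\to0$, the relation $\log\PP\{\chi^2_1>r\}\sim-r/2$ as $r\to\infty$ would force $B\ge2$.

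\section{Discussion}

We have shown that the guarantee for the spectral scan statistic follows from a pointwise comparison with a single quadratic form whose exponential moment is explicit. The role played by Gaussian concentration in the original proof is taken over by the choice of the scalar $c$. The applications to trees, lattices and Kronecker graphs in \citet{SRS12} use the theorem only through upper bounds on $\sum_{i>1}\min\{1,\rho\lambda_i^{-1}\}$. Any such bound also bounds $d$, and so can be inserted into Corollary~\ref{cor:test}, for Gaussian or sub-Gaussian noise.

\section{Appendix}

\subsection{Proofs in Section 3}

\begin{proof}[Proof of Proposition~\ref{prop:subg}]
Again take $\sigma=1$. Under $H_0$ we have $\xi_i=u_i^\top\epsilon$ for $i>1$, and \eqref{eq:cs} is deterministic, so only \eqref{eq:mgf} needs attention. Following \citet{HKZ12}, let $g_2,\dots,g_n$ be independent standard normals, independent of $\epsilon$, and put $a=\sum_{i>1}\sqrt{q_i}\,g_iu_i$. Integrating $e^{a^\top\epsilon}$ first over $g$ and then, instead, first over $\epsilon$, we obtain
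\[
\EE e^{Q/2}=\EE e^{a^\top\epsilon}\le\EE e^{\|a\|^2/2}=\prod_{i>1}(1-q_i)^{-1/2}\le e^{cd/2}.
\]
Under $H_1$, the proof uses only $\EE e^{-bZ}\le e^{b^2/2}$, which is the hypothesis applied to the vector $-bx$. All remaining steps are unchanged.
\end{proof}

\end{document}
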